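\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathbb H_{\mathbb C}}
\newcommand{\ee}{\mathsf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\Eo}{E^{\circ}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Positive solutions on complex hyperbolic space]{Positive Solutions on Complex Hyperbolic Space:\\
Radial Symmetry, Uniqueness, and Geller Equations with Real Parameter}
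\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On complex hyperbolic space \(\CH^m\), \(m\geq2\), where the spectrum of
\(-\Delta\) begins at \(m^2\), we consider
\[
 -\Delta u-m^2u+\mu u=u^p,\qquad \mu>0.
\]
We prove that if
\[
 1+\frac2{m+\sqrt\mu}\leq p\leq1+\frac2m,
\]
then every positive finite-energy solution is geodesically radial, and that
there is exactly one up to isometry. No minimality or Morse index assumption
is made. The conclusion persists slightly beyond the lower boundary of this
region, and for the mass-critical exponent \(p=1+2/m\) it holds for all
\(\mu>0\). As a consequence we classify the nonnegative finite-energy
solutions of the critical Geller equation for every real parameter
\(\ell>1\).

Moving planes are not available in \(\CH^m\). We replace them by a divergence
identity of Jerison--Lee type. Its coefficients are built from a radial
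solution that is not known explicitly, and its positivity follows from a
convexity property of that solution.
\end{abstract}

\maketitle

\section{Introduction}

The study of \(-\Delta u+u=u^p\) in Euclidean space rests on two theorems.
Gidas--Ni--Nirenberg \cite{GNN} proved that every positive decaying solution
is radial, and Kwong \cite{Kwong} proved that the radial solution is unique.
Both have counterparts on real hyperbolic space, due to
Almeida--Damascelli--Ge \cite{ADG} and Mancini--Sandeep \cite{MS}. In these
works symmetry comes from reflections in totally geodesic hypersurfaces.
Complex hyperbolic space of dimension \(m\geq2\) has no such hypersurfaces.

Li \cite{Li} recently classified the positive finite-energy solutions for a
discrete set of parameters. For these the equation is conjugate to a Geller
equation with integer parameter, which lifts to the CR Yamabe equation on a
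larger Heisenberg group, where the theorem of Jerison--Lee \cite{JL} applies.
Li also proved symmetry and uniqueness of the \emph{minimizers} under a small
perturbation of the linear term. Noninteger parameters, and positive
solutions of the perturbed equation other than minimizers, are left open in
\cite{Li}.

We prove symmetry and uniqueness for \emph{all} positive finite-energy
solutions in an unbounded two-dimensional region of parameters, in every
dimension.

\subsection{Setup and notation}

Let \(m\geq2\), and give \(\CH^m\) the metric of holomorphic sectional
curvature \(-4\). We study
\begin{equation}\label{eq:main}
 -\Delta u-m^2u+\mu u=u^p,\qquad u>0,\qquad u\in H^1(\CH^m).
\end{equation}
Throughout the paper \(\mu>0\), \(N\geq m\) is real, and
\[
 p=1+\frac2N,\qquad \beta=\frac{m+\sqrt\mu}2,\qquad
 \Lambda=\frac{m^2-\mu}4=\beta(m-\beta).
\]
In particular \(p\) is Sobolev subcritical in dimension \(2m\).

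On the Siegel domain \(\mathcal H^n\times(0,\infty)\), with coordinates
\((z,t,\rho)\), the Geller operator is
\[
 \mathcal G_\ell v=-\Delta_{\mathcal H^n}v-4\rho(v_{\rho\rho}+v_{tt})-4\ell v_\rho .
\]
Its energy space \(\dot S^1_\ell\) is the completion of \(C_c^\infty\) for the
form \(\int v\,\mathcal G_\ell v\,\rho^{\ell-1}\,dz\,dt\,d\rho\). The
conventions are those of \cite{Li}. The substitution \(v=\rho^{-N/2}u\) turns
\eqref{eq:main} into \(\mathcal G_\ell v-\lambda\rho^{-1}v=v^p\), where
\begin{equation}\label{eq:dictionary}
 m=n+1,\qquad N=n+\ell,\qquad \mu=(\ell-1)^2-\lambda .
\end{equation}

\subsection{Main results}

\begin{theorem}[Radial symmetry and uniqueness]\label{thm:main}
Let \(m\geq2\), \(N\geq m\) and \(\mu>0\).
\begin{enumerate}
\item[(i)] If \(\mu\geq(N-m)^2\), then \eqref{eq:main} has exactly one
solution up to isometry. It is a strictly decreasing function of the distance
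from a point.
\item[(ii)] If \(N>m\), there is \(\mu_*(m,N)<(N-m)^2\) such that the same
conclusion holds for all \(\mu>\mu_*\).
\end{enumerate}
If in addition \(\mu>m^2\), the assumption \(u\in H^1\) may be replaced by
\(u\in C^2\) and \(u\to0\) at infinity.
\end{theorem}

The region in (i) is the one in the abstract. In terms of
\eqref{eq:dictionary}, the theorem covers every real \(\ell\geq1\) and every
\(\lambda<0\). For \(\ell>1\) it also covers \(\lambda=0\) and all small
\(\lambda>0\). When \(\lambda=0\) the solution is explicit.

\begin{theorem}[Geller equations with real parameter]\label{thm:geller}
Let \(n\geq1\), let \(\ell>1\) be real, and put \(N=n+\ell\). Every nonzero
nonnegative weak solution \(v\in\dot S^1_\ell\) of
\(\mathcal G_\ell v=v^{1+2/N}\) has the form
\[
 v=(4N^2\rho_0)^{N/2}\Bigl[(\rho+\rho_0+|z-z_0|^2)^2
 +(t-t_0+2\Im\langle z,z_0\rangle)^2\Bigr]^{-N/2}
\]
with \(\rho_0>0\), \(z_0\in\C^n\) and \(t_0\in\R\).
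\end{theorem}

Since Theorem~\ref{thm:main} applies to every positive solution, it also
identifies the profiles of one sign in the global compactness theorem of
\cite{Li}. Let
\[
 J(u)=\frac12\int\bigl(|\nabla u|^2-m^2u^2+\mu u^2\bigr)-\frac1{p+1}\int|u|^{p+1}.
\]

\begin{corollary}[Quantization of the action]\label{cor:PS}
Let \(N>m\) be an integer, let \(\max\{\mu_*,0\}<\mu<(N-m)^2\), and let
\(J_0\) be the action of the solution of \eqref{eq:main}. Then \(J\) has no
Palais--Smale sequence at a level in \((J_0,2J_0)\). The level of every
nonnegative Palais--Smale sequence is an integer multiple of \(J_0\).
\end{corollary}

\subsection{Method}

Write a radial solution as \(U(\log\cosh^2r)\), and continue \(U\) to negative
arguments as a solution of the radial equation. An arbitrary solution is then
written as \(u=U(\phi)\). We want to show that
\(\phi_{i\bar j}=\delta_{ij}\) and \(\phi_{ij}=-\phi_i\phi_j\), as is the case
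for \(\log\cosh^2r\). There are three steps.

\emph{(i) An identity for every profile.}
Using a Busemann function, we construct a vector field \(Z\) whose divergence
is a quadratic form in the defects of these two equations. Its coefficients
are weighted integrals of \((U')^2\). This step does not depend on the form of
the nonlinearity.

\emph{(ii) Convexity of the profile.}
The quadratic form is positive if \(-U''/U'\) satisfies certain differential
inequalities. The main one follows from the convexity of
\((-dU/d\cosh r)^{-1/(N+1)}\) as a function of \(\cosh r\). We prove them for
a profile obtained by shooting. Radial uniqueness is not used; it is part of
the conclusion.

\emph{(iii) No flux at infinity.}
The field \(Z\) carries exponentially growing weights. The Green
representation expresses the defects, up to small errors, as covariances. They
decay fast enough to make \(Z\) integrable.

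\subsection{Comparison with prior work}

\emph{Complex hyperbolic space.}
Lu--Yang \cite{LY} proved the Poincar\'e--Sobolev inequalities behind
\eqref{eq:main}. Theorem~\ref{thm:geller} for integer \(\ell\) is contained in
\cite[Theorem~1.1]{Li}. For integer \(N\), \(\mu\) slightly below \((N-m)^2\),
and minimizers only, symmetry and uniqueness are in \cite[Theorem~1.7]{Li}.
Kalaj's recent preprint \cite{Kalaj} proves the isoperimetric inequality in
\(\CH^m\). This makes rearrangement available for minimizers, but
rearrangement does not apply to other critical points. For the real analogue
of Theorem~\ref{thm:geller}, treated by moving spheres, see
Dou--Sun--Wang--Zhu \cite{DSWZ}. Reflections are also unavailable for the
complex Monge--Amp\`ere mean field equation in a Euclidean ball, where
symmetry was recently obtained by Chen--Ma \cite{CM} and Deng--Wang--Zhou
\cite{DWZ}.

\emph{Divergence identities.}
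The method goes back to Obata \cite{Obata} and Gidas--Spruck \cite{GS}. Our
vector field is modeled on that of Jerison--Lee \cite{JL}; see also Ma--Ou
\cite{MO}. The quantities \(D\), \(E\), \(G\) and \(\chi\) below are K\"ahler
counterparts of their tensors and of their complex auxiliary function. In
\cite{Obata,JL}, as in Dolbeault--Esteban--Loss \cite{DEL}, the solution to be
characterized is explicit and the new unknown is a power or the logarithm of
\(u\).

\emph{Nonexplicit profiles.}
In Euclidean space, Agueh \cite{Agueh} used a change of unknown determined by
the ground state to relate Gagliardo--Nirenberg inequalities to mass
transport. General weights also occur in the entropy method of Carrillo et
al.\ \cite{CJMTU}. Our convexity inequality plays the role that McCann's
condition \cite{McCann} has in those works.

\subsection{Scope}

We do not treat the whole range of parameters. The cases \(p>1+2/m\), and
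\(0<\mu\leq\mu_*\) when \(N>m\), are not decided here. The number \(\mu_*\)
comes from a compactness argument and is not explicit. Part (i) of
Theorem~\ref{thm:main} involves no smallness or largeness assumption.

\subsection{Organization}

Section~\ref{sec:identity} proves the identity and a criterion for its
positivity. Section~\ref{sec:profile} constructs the profile, and
Section~\ref{sec:weights} verifies the criterion. Section~\ref{sec:infinity}
contains the estimates at infinity. The main results are proved in
Section~\ref{sec:proofs}.

\section{The divergence identity}\label{sec:identity}

Subscripts denote covariant derivatives in a unitary frame, and repeated
indices are summed. The normalization is \(\Delta f=4f_{i\bar i}\) and
\(|\nabla f|^2=4f_if_{\bar i}\) for real \(f\). The Ricci tensor is then
\(-(m+1)\delta_{ij}\). For fields \(X=(X_i)\), \(Y=(Y_i)\) we write
\[
 \partial f=(f_i),\qquad (X,Y)=X_i\overline{Y_i},\qquad
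 \langle X,Y\rangle=\Re(X,Y),\qquad \dv X=X_{i,\bar i}.
\]
Thus \(\dv(fX)=f\dv X+(X,\partial\bar f)\).

Let \(o\) be the origin of the ball model, and put
\(\phi^y=\log\cosh^2d(\cdot,y)\). The function \(\phi^o=-\log(1-|z|^2)\) is a
K\"ahler potential. Direct calculation and homogeneity give
\begin{equation}\label{eq:model}
 \phi^y_{i\bar j}=\delta_{ij},\qquad \phi^y_{ij}=-\phi^y_i\phi^y_j,\qquad
 |\partial\phi^y|^2=1-e^{-\phi^y}.
\end{equation}
As \(y\to(1,0,\dots,0)\), the functions \(\phi^y-\phi^y(o)\) converge smoothly
to \(\psi=\log\frac{|1-z_1|^2}{1-|z|^2}\). Hence
\begin{equation}\label{eq:psi}
 \psi_{i\bar j}=\delta_{ij},\qquad \psi_{ij}=-\psi_i\psi_j,\qquad|\partial\psi|=1.
\end{equation}

\subsection{Profiles and weights}

By \eqref{eq:model}, \(U(\phi^y)\) solves the equation in \eqref{eq:main} if
and only if, for \(t\geq0\),
\begin{equation}\label{eq:ode}
 (1-s)U''+mU'+(\Lambda+V)U=0,\qquad s=e^{-t},\quad V=\tfrac14|U|^{p-1}.
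\end{equation}
For solutions regular at \(t=0\) this is equivalent to
\[
 U'(t)=-\int_0^1\varrho^{m-1}\,[(\Lambda+V)U]\bigl(\log(1+\varrho(e^t-1))\bigr)\,d\varrho .
\]
By contraction, each value \(U(0)>0\) determines a unique smooth solution on
both sides of \(0\). It depends continuously, with its derivatives, on
\(U(0)\) and \(\mu\). Put
\[
 \sigma=-\frac{U'}U,\qquad \gamma=-\frac{U''}{U'}=\sigma-\frac{\sigma'}\sigma .
\]
Then \(V'=-\frac2N\sigma V\) and
\begin{equation}\label{eq:ric1}
 (1-s)\sigma'=(\sigma-\beta)(\sigma+\beta-m)-s\sigma^2+V.
\end{equation}

Suppose that \(U>0\) for large \(t\) and that \(U\to0\). If \(\sigma\) exceeds
\(\beta\) by a fixed amount at a sufficiently late time, it blows up by
\eqref{eq:ric1}. If it falls short of \(\beta\) by a fixed amount at a
sufficiently late time, it tends to \(m-\beta\). So \(\sigma\to\beta\) or
\(\sigma\to m-\beta\). In the first case \(\sigma+\beta-m\to\sqrt\mu>0\), and
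integration of \eqref{eq:ric1} from \(+\infty\) gives
\begin{equation}\label{eq:tail}
 |\sigma-\beta|+|\sigma'|+|\gamma-\beta|\leq C(s+V),\qquad U\asymp e^{-\beta t}
 \qquad(t\to\infty).
\end{equation}

A \emph{profile} is a smooth positive solution of \eqref{eq:ode} on an
interval \(I\supset[0,\infty)\) such that \(U'<0\) and \(\sigma\to\beta\).
Since \(2\beta>m\), the function \(U(\phi^o)\) then solves \eqref{eq:main}. The
\emph{weights} of a profile are \(w=(U')^2\) and
\[
 a(t)=\int_t^\infty e^{t-\tilde t}w(\tilde t)\,d\tilde t,\qquad
 b(t)=\int_t^\infty e^{\tilde t-t}w(\tilde t)\,d\tilde t,\qquad
 c(t)=\int_t^\infty2\gamma a\,d\tilde t .
\]
They are \(O(w)\) at infinity and satisfy
\begin{equation}\label{eq:weights}
 w'=-2\gamma w,\qquad a'=a-w,\qquad b'=-b-w,\qquad c'=-2\gamma a.
\end{equation}
We also set
\[
 K=w-\frac c2-\gamma\Bigl(a+b-\frac bm\Bigr),\qquad
 \delta=\frac\gamma m-\frac12,\qquad \varsigma=\frac{c-a}a .
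\]

\subsection{The vector field}

Let \(U\) be a profile, and let \(u\) be a smooth solution of the equation in
\eqref{eq:main} with values in \(U(I)\). Define \(\phi\) by \(u=U(\phi)\).
Functions of \(t\) are now evaluated at \(t=\phi\). Put
\begin{gather*}
 h=e^\phi,\qquad k=e^\psi,\qquad \xi=\partial\phi,\qquad\nu=\partial\psi,\qquad\eta=\xi-\nu,\\
 D_{ij}=\phi_{ij}+\phi_i\phi_j,\qquad E_{i\bar j}=\phi_{i\bar j}-\delta_{ij},\qquad
 Q=|\xi|^2-1+s .
\end{gather*}
Let \(\ee\) be the trace of \(E\), and \(\Eo\) its trace-free part. We write
\((DX)_i=D_{ij}\overline{X_j}\), \((EX)_i=E_{i\bar j}X_j\) and \(B=D+E\). Thus
\((DX,Y)=(DY,X)\) and \((EX,Y)=(X,EY)\). Finally, let
\begin{gather*}
 \zeta=(\xi,\nu)-1,\qquad \chi=Q-2\bar\zeta=A+i\tau,\qquad
 A=|\eta|^2+s,\qquad\tau=2\Im\zeta,\\
 S=B\eta-\tfrac12Q\eta,\qquad G=(D-E)\nu-\tfrac12Q\eta,\qquad
 \dd=\partial\ee+\ee\xi+E\xi .
\end{gather*}

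\begin{lemma}[Structure equations]\label{lem:structure}
We have \(\ee=\gamma Q\),
\begin{equation}\label{eq:grad}
 \partial(hQ)=hB\xi,\qquad \partial(k\chi)=k(S+G),\qquad
 \partial(ik\tau)=k\bigl(G+\tfrac12\bar\chi\eta\bigr),
\end{equation}
and
\begin{equation}\label{eq:div}
\begin{aligned}
 \dv(D\xi)&=|D|^2+(\dd,\xi)-(D\xi,\xi),&\qquad \dv(D\nu)&=(\dd,\nu)-(D\nu,\nu),\\
 \dv(E\eta)&=|E|^2+(\eta,\partial\ee),& \dv\eta&=\ee .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The equation for \(u\) reads \(U'(m+\ee)+U''|\xi|^2+(\Lambda+V)U=0\).
Subtracting \eqref{eq:ode} gives \(\ee=\gamma Q\). By \eqref{eq:psi} and the
definitions of \(D\) and \(E\),
\[
 \partial Q=B\xi-Q\xi,\qquad \partial\zeta=D\nu-\zeta\xi,\qquad
 \partial\bar\zeta=E\nu-\bar\zeta\nu .
\]
These imply \eqref{eq:grad}, since \(i\tau=\zeta-\bar\zeta\). The Ricci
identity \(\phi_{ij\bar j}=\ee_i-(m+1)\phi_i\) gives \(D_{ij,\bar j}=\dd_i\),
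and the K\"ahler condition gives \(E_{i\bar j,\bar i}=\ee_{\bar j}\). Together
with \(\eta_{i,\bar j}=E_{i\bar j}\), this proves \eqref{eq:div}.
\end{proof}

\begin{theorem}[Divergence identity]\label{thm:identity}
Let
\begin{gather*}
 \cV=aD\eta+b\Eo\eta+KQ\eta,\qquad \cW=(2a-c)B\xi-2aD\nu,\\
 \cM=a|D|^2+b|\Eo|^2+\gamma KQ^2,\qquad Z=kh\,(\bar\chi\,\cV+i\tau\,\cW).
\end{gather*}
Then
\begin{equation}\label{eq:identity}
 \frac{\Re\dv Z}{kh}=A\cM+\langle\cV,S+G\rangle-\langle\cW,G\rangle .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:grad}, the left side equals
\[
 \langle\cV,S+G\rangle-\langle\cW,G\rangle
 +\Re\Bigl[\bar\chi\Bigl(\frac{\dv(h\cV)}h-\frac12(\eta,\cW)\Bigr)\Bigr]
 -\tau\Im\frac{\dv(h\cW)}h .
\]
Since \(\bar\chi=A-i\tau\), it suffices to prove
\begin{equation}\label{eq:claim}
 \frac{\dv(h\cV)}h-\frac12(\eta,\cW)=\cM+i\Im\frac{\dv(h\cW)}h .
\end{equation}
Using \(\ee=\gamma Q\), we rewrite
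\begin{align*}
 \cV&=a(D-\ee)\eta+b(E-\ee)\eta+(w-\tfrac c2)Q\eta,\\
 \cM&=a(|D|^2-\ee^2)+b(|E|^2-\ee^2)+(w-\tfrac c2)Q\ee .
\end{align*}
Put \(x_1=(D\xi,\eta)\), \(x_2=(E\xi,\eta)\) and \(x_3=(D\nu,\eta)\).
Lemma~\ref{lem:structure} gives
\begin{align*}
 \dv((D-\ee)\eta)&=|D|^2-\ee^2-x_1-x_3+(\dd,\eta)-(\eta,\partial\ee),\\
 \dv((E-\ee)\eta)&=|E|^2-\ee^2,\\
 h^{-1}\dv(hQ\eta)&=Q\ee+\bar x_1+\bar x_2 .
\end{align*}
By \eqref{eq:weights}, we have \(a'+a=2a-w\), \(b'+b=-w\) and
\((w-\frac c2)'Q=(a-2w)\ee\). Therefore
\begin{align*}
 \frac{\dv(h\cV)}h
 ={}&\cM+a\bigl[x_2-x_1-x_3+(\partial\ee+\ee\xi,\eta)-(\eta,\partial\ee)\bigr]
 +(w-\tfrac c2)(\bar x_1+\bar x_2)\\
 &+(2a-w)\bigl[x_1-\ee(\eta,\xi)\bigr]-w\bigl[\bar x_2-\ee(\eta,\xi)\bigr]
 +(a-2w)\ee(\eta,\xi)\\
 ={}&\cM+a(x_1+x_2-x_3)-\tfrac c2(\bar x_1+\bar x_2)
 +2i\Im\bigl[a(\partial\ee+\ee\xi,\eta)-wx_1\bigr].
\end{align*}
Moreover \(\frac12(\eta,\cW)=(a-\frac c2)(\bar x_1+\bar x_2)-a\bar x_3\). So the
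left side of \eqref{eq:claim} is
\[
 \cM+2i\Im\bigl[a(\dd,\eta)+a'x_1-ax_3\bigr].
\]

For the right side, note that \(h\cW=(2a-c)\partial(hQ)-2ahD\nu\), and that
\(\dv\partial(hQ)\) and \((E\xi,\xi)\) are real. Hence
\[
 \Im\frac{\dv(h\cW)}h
 =\Im\bigl[(2a'+2\gamma a)(D\xi,\xi)-2a'(D\nu,\xi)-2a(\dd,\nu)-2ax_3\bigr].
\]
Differentiating \(\ee=\gamma Q\) gives \(\Im(\dd,\xi)=\gamma\Im(D\xi,\xi)\). The
last display therefore equals \(2\Im[a(\dd,\eta)+a'x_1-ax_3]\), and
\eqref{eq:claim} follows.
\end{proof}

\subsection{Positivity}

We call a profile \emph{admissible} if, on its interval \(I\), we have
\(\delta>0\) and
\begin{equation}\label{eq:adm}
 1\leq\frac ba\leq\frac{m+1}{m-1},\qquad
 |\varsigma|\leq\min\Bigl\{\frac15,\frac{\sqrt s}2\Bigr\},\qquad
 \frac\delta{m+1}\leq\frac Ka\leq\frac{m+1}{m-1}\,\delta .
\end{equation}

\begin{proposition}[Coercivity]\label{prop:positive}
For an admissible profile, \(\Re\dv Z\geq\frac19khA\cM\geq0\).
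\end{proposition}

\begin{proof}
Put \(\omega=b/a-1\), \(\kappa=K/a\) and
\(T=\omega\Eo\eta+(\kappa-\delta)Q\eta\). Since
\(S=D\eta+\Eo\eta+\delta Q\eta\) and \(B\xi=2D\nu+S-G\), we have
\[
 \cV=a(S+T),\qquad \cW=a\bigl[(1-\varsigma)(S-G)-2\varsigma D\nu\bigr].
\]
Thus \eqref{eq:identity} becomes
\[
 \frac{\Re\dv Z}{kha}=A\frac\cM a+|S|^2+\varsigma\langle S,G\rangle
 +(1-\varsigma)|G|^2+2\varsigma\langle D\nu,G\rangle+\langle T,S+G\rangle .
\]
By \eqref{eq:adm},
\[
 2|\varsigma\langle D\nu,G\rangle|\leq\sqrt s\,|D||G|\leq\tfrac56s|D|^2+\tfrac3{10}|G|^2 .
\]
Next,
\[
 |S|^2+\varsigma\langle S,G\rangle+\bigl(\tfrac7{10}-\varsigma\bigr)|G|^2\geq\tfrac38|S+G|^2 .
\]
Indeed, this inequality is affine in \(\varsigma\), and at
\(\varsigma=\pm\frac15\) one has
\((\frac34-\varsigma)^2\leq\frac52(\frac{13}{40}-\varsigma)\). Since
\(\frac38|S+G|^2+\langle T,S+G\rangle\geq-\frac23|T|^2\), we obtain
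\begin{equation}\label{eq:lower}
 \frac{\Re\dv Z}{kha}\geq\bigl(|\eta|^2+\tfrac16s\bigr)\frac\cM a-\tfrac23|T|^2 .
\end{equation}

It remains to estimate \(T\). We have
\(|\Eo\eta|^2\leq\frac{m-1}m|\Eo|^2|\eta|^2\), and \eqref{eq:adm} gives
\[
 \frac{\omega^2}{1+\omega}\leq\frac4{m^2-1},\qquad
 \frac{(\kappa-\delta)^2}\kappa
 \leq\delta\max\Bigl\{\frac{m^2}{m+1},\frac4{m^2-1}\Bigr\}\leq\frac{m\gamma}{m+1}.
\]
By the Cauchy--Schwarz inequality,
\[
 |T|^2\leq\Bigl(\frac4{m(m+1)}+\frac m{m+1}\Bigr)|\eta|^2
 \bigl((1+\omega)|\Eo|^2+\gamma\kappa Q^2\bigr)\leq\frac43|\eta|^2\frac\cM a .
\]
Inserting this in \eqref{eq:lower} finishes the proof.
\end{proof}

\section{Convexity of the radial profile}\label{sec:profile}

We use the Liouville theorem of Gidas--Spruck \cite{GS}: if \(d\geq3\) and
\(1<p<\frac{d+2}{d-2}\), then \(-\Delta u=u^p\) has no positive \(C^2\)
solution on \(\R^d\).

\begin{theorem}[A convex profile]\label{thm:profile}
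Let \(\mu\geq(N-m)^2\). There is a profile \(U\) on an interval
\(I=(t_*,\infty)\), \(-\infty\leq t_*<0\), with \(U(I)=(0,\infty)\) and
\begin{equation}\label{eq:gamma}
 \gamma\geq\beta,\qquad
 0\leq-\gamma'\leq\frac{(\gamma+\frac12)(\gamma-\frac N2)}{N+1},\qquad
 -(1-s)\gamma'\leq s\gamma(\gamma+1).
\end{equation}
\end{theorem}

If \(\mu=(N-m)^2\), then \(U=N^Ne^{-Nt/2}\) has these properties, with
\(\gamma=\beta=N/2\). In the rest of this section we assume that
\[
 \epsilon:=\frac2N\bigl(\mu-(N-m)^2\bigr)=2(2m-N)-\frac{8\Lambda}N>0 .
\]
In particular \(\beta>N/2\).

\subsection{Four first-order equations}

Put \(L=N+1\), \(k_0=2(N-m)+1\), and
\[
 F=4(\Lambda+V),\quad y=\frac{2\sigma}N,\quad x=\frac{2\gamma+1}L,\quad
 \varpi=1-\frac xy,\quad \Gamma=2x'+x(x-1).
\]
The upper bound for \(-\gamma'\) in the middle of \eqref{eq:gamma} says that
\(\Gamma\geq0\). Equation \eqref{eq:ode} and its derivative read
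\begin{gather}
 F=2Ny\bigl(m-(1-s)\gamma\bigr),\label{eq:F}\\
 (1-s)(\gamma^2-\gamma')-(m+s)\gamma+\Lambda+pV=0.\label{eq:ric2}
\end{gather}
In terms of \(x\), the second equation is
\[
 L(1-s)\Gamma=(1-s)\bigl(L(L+1)x^2-3Lx+1\bigr)-2(m+s)(Lx-1)+pF-\frac{8\Lambda}N .
\]
By \eqref{eq:F}, \(p(1-\varpi)F=(L+1)x\bigl(2m-(1-s)(Lx-1)\bigr)\). Hence
\begin{equation}\label{eq:Gamma}
 L(1-s)\Gamma=p\varpi F+\epsilon-(k_0+s)(x-1).
\end{equation}
From \(\sigma'/\sigma=\sigma-\gamma\) we also get
\begin{equation}\label{eq:j}
 j:=-\frac{y'}y=\frac{(x-1)-N(y-x)}2,\qquad 2\varpi'=Nx\varpi-\frac\Gamma y .
\end{equation}
The four functions \(Y_1=-\sigma'\), \(Y_2=\varpi\), \(Y_3=-\gamma'\) and
\(Y_4=\Gamma\) satisfy
\begin{align}
 (1-s)Y_1'+\bigl(m+s-2(1-s)\sigma\bigr)Y_1&=s\sigma^2\,\Sigma_1,\label{eq:Y1}\\
 2Ly(1-s)Y_2'+\bigl(pF+(k_0+s)y-LN(1-s)xy\bigr)Y_2&=\Sigma_2,\label{eq:Y2}\\
 (1-s)Y_3'+\bigl(m+2s-2(1-s)\gamma\bigr)Y_3&=s\gamma(\gamma+1)\,\Sigma_3,\label{eq:Y3}\\
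 2L(1-s)Y_4'+\bigl(2Ls+pF/y+k_0+s+L(1-s)x\bigr)Y_4&=x\varpi\,\Sigma_4,\label{eq:Y4}
\end{align}
where
\begin{gather*}
 \Sigma_1=\frac{2V}{Ns\sigma}-1,\qquad \Sigma_2=(k_0+s)(y-1)-\epsilon,\qquad
 \Sigma_3=\frac{2p\sigma V}{Ns\gamma(\gamma+1)}-1,\\
 \Sigma_4=\frac{\epsilon+2s(1-1/x)}\varpi+4pL\Lambda+4pV\Bigl(L-\frac2{1-\varpi}\Bigr).
\end{gather*}
Equations \eqref{eq:Y1} and \eqref{eq:Y3} are the derivatives of
\eqref{eq:ric1} and \eqref{eq:ric2}. Equation \eqref{eq:Y2} follows by
eliminating \(\Gamma\) from \eqref{eq:Gamma} and \eqref{eq:j}. For
\eqref{eq:Y4}, which we use only where \(\varpi>0\), differentiate
\eqref{eq:Gamma}. Insert \(F'=-4yV\), \eqref{eq:j} and
\(2x'=\Gamma-x(x-1)\), and then replace \((k_0+s)(x-1)\) by means of
\eqref{eq:Gamma}.

\begin{lemma}[A sign criterion]\label{lem:sign}
Let \(Y,\Sigma,q_1,q_2\) be smooth on \([0,\infty)\), with \(q_1(0)>0\),
\(q_2>0\) and
\[
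 (1-s)Y'+q_1Y=q_2\Sigma .
\]
Assume that \(\Sigma'<0\) wherever \(Y\leq0\). Assume also that either \(Y>0\)
near infinity, or \(Y\) is bounded and \(q_1\) has a negative limit at
infinity. Then \(Y>0\) on \([0,\infty)\), and \(\Sigma(0)>0\).
\end{lemma}

\begin{proof}
Suppose that \(t_0\) is the first point at which \(Y\leq0\). The equation gives
\(\Sigma(t_0)\leq0\), and so \(\Sigma<0\) just to the right of \(t_0\). Let
\(M>0\) solve \((1-s)M'=q_1M\) on \((0,\infty)\). Then \(M(0+)=0\), so \(MY\)
vanishes at \(t_0\), even if \(t_0=0\). The derivative \((MY)'\) has the sign
of \(\Sigma\). As long as \(\Sigma<0\) we therefore have \(Y<0\), and hence
\(\Sigma'<0\). It follows that \(MY\) is negative and decreasing on
\((t_0,\infty)\). This contradicts the first alternative. In the second,
\(M\to0\), so \(Y\to-\infty\), which is again a contradiction. Finally,
\(\Sigma(0)>0\) follows from the equation at \(t=0\).
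\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}

\emph{Step 1: Shooting.}
Parametrize the regular solutions by \(\alpha=V(0)>0\). Let \(\mathcal A\) be
the set of \(\alpha\) for which \(U'+\frac N2U>0\) at some \(t\geq0\) before
any zero of \(U\). Let \(\mathcal B\) be the set for which \(U\) has a first
zero \(t_0>0\) and \(U'+\frac N2U<0\) on \([0,t_0]\). These sets are open and
disjoint.

Small \(\alpha\) belong to \(\mathcal A\), because
\(\sigma(0)=(\Lambda+\alpha)/m\) and \(\Lambda<mN/2\). As \(\alpha\to\infty\),
the functions \(U(t/\alpha)/U(0)\) converge in \(C^1_{\rm loc}\) to the
solution of
\[
 t\tilde U''+m\tilde U'+|\tilde U|^{p-1}\tilde U=0,\qquad\tilde U(0)=1 .
\]
This is the radial Lane--Emden equation in \(\R^{2m}\), with \(t=r^2/4\). Thus
\(\tilde U\) has a first zero, and \(\tilde U'<0\) up to that zero. Large
\(\alpha\) therefore belong to \(\mathcal B\).

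Choose \(\alpha\notin\mathcal A\cup\mathcal B\). Then \(\sigma\geq N/2\) for
\(t\geq0\), as long as \(U>0\). Suppose that equality holds at some point.
There \((1-s)\sigma'=0\), and the left side of \eqref{eq:Y1} is nonpositive.
But \eqref{eq:ric1} gives \(V=sN^2/4+N\epsilon/8\), so that \(\Sigma_1>0\).
This contradiction shows that \(\sigma>N/2\). Since \(\alpha\notin\mathcal B\),
\(U\) is positive on \([0,\infty)\) and tends to zero. As \(m-\beta<N/2\), we
have \(\sigma\to\beta\).

By \eqref{eq:tail} and \eqref{eq:ric2}, \(Y_1\) and \(Y_3\) tend to zero. Also
\(y\to2\beta/N\) and \(x\to(2\beta+1)/L\in(1,2\beta/N)\). So \(Y_2\) and
\(Y_4\) have positive limits.

\emph{Step 2: The half-line \(t\geq0\).}
We apply Lemma~\ref{lem:sign} four times. Recall that \(y>1\), and note that
\(F(0)>0\) by \eqref{eq:F}. We have
\begin{equation}\label{eq:logs}
 \bigl(\log(1+\Sigma_1)\bigr)'=1-y+j,\qquad
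 \bigl(\log(1+\Sigma_3)\bigr)'=1-y-j-\frac{(2\gamma+1)\gamma'}{\gamma(\gamma+1)}.
\end{equation}
The first expression is negative where \(Y_1\leq0\). Hence \(Y_1>0\).
Consequently \(j>0\), \(\gamma>\sigma\), \(x>1\) and \(L(1-\varpi)>N\geq2\). Now
\(\Sigma_2'<0\) everywhere, so \(Y_2>0\). The second expression in
\eqref{eq:logs} is negative where \(Y_3\leq0\), so \(Y_3>0\). Finally, where
\(Y_4\leq0\) we have \(\varpi'>0\) by \eqref{eq:j}. Since \(s\), \(x\) and \(V\)
decrease and \(L-2/(1-\varpi)>0\), we get \(\Sigma_4'<0\) there. Thus
\(Y_4>0\).

\emph{Step 3: Negative arguments.}
Let \((t_*,\infty)\) be the maximal interval on which \(U\) exists and is
positive. Suppose that \(t_1\in(t_*,0)\) is the largest point at which some
\(Y_i\) vanishes. On \([t_1,0]\) all the \(Y_i\) are nonnegative. Hence
\(j\geq0\), \(\gamma\geq\sigma>N/2\) and \(1<x\leq y\) there. If \(Y_i(t_1)=0\),
then \(Y_i'(t_1)\geq0\). Since \(1-s<0\), this forces \(\Sigma_i(t_1)\leq0\). We
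show that this is impossible.

The functions \(\Sigma_1,\Sigma_2,\Sigma_3\) are positive at \(0\) and
nonincreasing on \([t_1,0]\). For \(\Sigma_2\) this is clear. For \(\Sigma_1\)
it follows from \(j\leq(x-1)/2\leq y-1\). For \(\Sigma_3\) we use
\(-4\gamma'\leq(2\gamma+1)(x-1)\), \(4\gamma(\gamma+1)\geq N(N+2)\) and
\eqref{eq:j}. They bound the second expression in \eqref{eq:logs} by
\[
 -(y-x)-j+\frac{x-1}{4\gamma(\gamma+1)}
 \leq-(y-x)-j+\frac{2j+N(y-x)}{N(N+2)}\leq0 .
\]
So \(Y_1,Y_2,Y_3\) are positive at \(t_1\), and \(\Gamma(t_1)=0\).

At \(t_1\) we have \(s>1\). Since \(m\geq2\) and \(\gamma\geq1\), equation
\eqref{eq:F} gives \(F\geq2Ny(1+s)\). Also \(k_0+s\leq(N-1)(1+s)\). Hence
\eqref{eq:Gamma} yields
\[
 \epsilon+p\varpi F=(k_0+s)(x-1)\leq\frac{N-1}{2N}F-(k_0+1).
\]
Since \(2(N-2m)\leq k_0+1\), we conclude that
\[
 8V=2F+N\bigl(2(N-2m)+\epsilon\bigr)
 \leq\Bigl(\frac{N+3}2-(N+2)\varpi\Bigr)F\leq L(1-\varpi)F .
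\]
Therefore \(\Sigma_4>pLF-8pV/(1-\varpi)\geq0\) at \(t_1\), a contradiction.

\emph{Step 4: Conclusion.}
All four \(Y_i\) are positive on \((t_*,\infty)\). This gives the first two
assertions in \eqref{eq:gamma}. The third follows from \eqref{eq:ric2},
written as
\[
 -(1-s)\gamma'=s\gamma(\gamma+1)-(\gamma-\beta)(\gamma+\beta-m)-pV .
\]
If \(t_*=-\infty\), then \(U\) is unbounded because \(\sigma>N/2\). If \(t_*\)
is finite and \(U\) were bounded, then \(U'\) would be bounded near \(t_*\) by
\eqref{eq:ode}, and the solution could be continued. In both cases
\(U(I)=(0,\infty)\). \qed

\section{Admissibility of the weights}\label{sec:weights}

\begin{proposition}\label{prop:adm}
The profile of Theorem~\ref{thm:profile} is admissible.
\end{proposition}

\begin{proof}
Put \(\theta=\gamma-m/2=m\delta\). Since \(\beta>m/2\) and \(N\geq m\),
\eqref{eq:gamma} gives
\begin{equation}\label{eq:gm}
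 \theta>0,\qquad0\leq-\gamma'\leq\frac{(\gamma+\frac12)\theta}{m+1}.
\end{equation}
We use the following comparison principle. If \(\Psi=O(w)\) at infinity and
\(\Psi'+q\Psi\leq0\) with \(q\leq2\gamma-1\), then \(\Psi\geq0\). Indeed,
\(\Psi\exp\int q\) is nonincreasing and tends to zero.

\emph{Step 1: The ratio \(b/a\).}
Clearly \(a\leq b\). Since \(2\gamma\geq m\), we have \((m+1)a\leq w\) and
\((m-1)b\leq w\). Hence
\[
 \bigl((m+1)a-(m-1)b\bigr)'=(m+1)a+(m-1)b-2w\leq0,
\]
and so \((m-1)b\leq(m+1)a\).

\emph{Step 2: Two error terms.}
Put \(\alpha_1=(2\gamma+1)a-w\) and \(\alpha_2=(2\gamma-1)b-w\). By
\eqref{eq:weights},
\begin{equation}\label{eq:alpha}
 \alpha_1'-\alpha_1=2\gamma'a,\qquad\alpha_2'+\alpha_2=2\gamma'b,\qquad(c-a)'=-\alpha_1 .
\end{equation}
Thus \(\alpha_1\), \(\alpha_2\) and \(c-a\) are nonnegative. Consider
\[
 P_1=2\gamma+1-\frac\theta{m+1}=\frac{2m+1}{m+1}\Bigl(\gamma+\frac12\Bigr)+\frac12,
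\]
\[
 P_2=2\gamma-1-\frac\theta{m-\frac12}=\frac{4(m-1)}{2m-1}\Bigl(\gamma-\frac14\Bigr).
\]
From \eqref{eq:gm} and \(\gamma\geq m/2\) we get
\(-P_1'/P_1\leq\theta/(m+1)\) and \(-P_2'/P_2\leq\theta/(m-\frac12)\).
Equivalently,
\[
 -(e^{-t}w/P_1)'\geq e^{-t}w,\qquad-(e^tw/P_2)'\geq e^tw .
\]
Integration gives \(aP_1\leq w\) and \(bP_2\leq w\), that is,
\begin{equation}\label{eq:alphabound}
 \alpha_1\leq\frac{\theta a}{m+1},\qquad\alpha_2\leq\frac{\theta b}{m-\frac12}.
\end{equation}

\emph{Step 3: The function \(\varsigma\).}
By \eqref{eq:alphabound}, \(-a'=2\gamma a-\alpha_1\geq(2m+1)\alpha_1\).
Integrating and using \eqref{eq:alpha}, we find
\(0\leq\varsigma\leq1/(2m+1)\leq1/5\). This suffices for \(t\leq0\).

Let \(t>0\). We have \(\gamma+1\leq\frac23P_1\), hence
\((\gamma+1)a\leq\frac23w\). Also \(a\leq w/3\), and \(s/(1-s)\) is decreasing.
By \eqref{eq:alpha} and the last inequality in \eqref{eq:gamma},
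\[
 \alpha_1\leq\int_t^\infty(-2\gamma')a
 \leq\frac s{1-s}\int_t^\infty2\gamma(\gamma+1)a
 \leq\frac s{1-s}\cdot\frac23w\leq-\frac s{1-s}\,a' .
\]
One more integration gives \(\varsigma\leq s/(1-s)\), that is,
\(\varsigma\leq s(1+\varsigma)\). Hence
\(\varsigma^2\leq\frac6{25}s\leq\frac s4\).

\emph{Step 4: The function \(K\).}
We have \(K=\delta b-\frac12(\alpha_1+\alpha_2+c-a)\leq\delta b\), which gives
the upper bound. For the lower bound put
\[
 M=a+\frac{m-1}mb+\frac a{m(m+1)},\qquad
 \Psi=K-\frac{\delta a}{m+1}=w-\frac c2+\frac a{2(m+1)}-\gamma M .
\]
Differentiation using \eqref{eq:weights} gives
\[
 \Psi'=-\gamma'M+\frac{\alpha_2}2-\frac\theta{m+1}\Bigl(w+\frac{(m+1)b+a}m\Bigr).
\]
The definition of \(\Psi\) gives
\[
 \Bigl(\gamma+\frac12\Bigr)M=w-\Psi-\frac{c-a}2+\frac{(m-1)b+a}{2m}.
\]
With \eqref{eq:gm} and \(c\geq a\) we obtain
\[
 \Psi'+\frac\theta{m+1}\Psi\leq\frac{\alpha_2}2-\frac{(m+3)\theta b}{2m(m+1)}.
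\]
The right side is nonpositive by \eqref{eq:alphabound}, because
\((m+3)(m-\frac12)\geq m(m+1)\). Hence \(\Psi\geq0\).
\end{proof}

\section{Behavior at infinity and rigidity}\label{sec:infinity}

Write \(R(x,y)=\cosh d(x,y)\) and \(R(x)=R(o,x)\). Then \(k\leq4R^2\), and
\(R^{-\alpha}\) is integrable exactly when \(\alpha>2m\). For \(\alpha>m\),
\begin{equation}\label{eq:conv}
 \int R(x,y)^{-\alpha}R(y)^{-\alpha}\,dy\leq CR(x)^{-\alpha}\log(2R(x)).
\end{equation}
In the ball model this is the estimate
\[
 \int_{|y|<1}\frac{(1-|y|^2)^{\alpha-m-1}}{|1-x\cdot\bar y|^\alpha}\,d\mathcal L^{2m}(y)
 \leq C\log\frac2{1-|x|^2}
\]
of \cite[Proposition~1.4.10]{Rudin}. The Green function of
\(-\Delta-m^2+\mu\) is positive and locally integrable. Solving the linear
part of \eqref{eq:ode} by a series in \(s\) shows that it equals
\begin{equation}\label{eq:green}
 \mathcal K=C_0R^{-2\beta}\,{}_2F_1(\beta,\beta;2\beta-m+1;R^{-2}),\qquad C_0>0 .
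\end{equation}

\begin{lemma}[Decay]\label{lem:decay}
Every solution of \eqref{eq:main} is smooth, and it satisfies
\(u=\mathcal K*u^p\) and \(|\nabla u|+|\nabla^2u|\leq Cu\). For every
\(\beta'<\beta\) there is \(C\) such that
\[
 C^{-1}R^{-2\beta}\leq u\leq CR^{-2\beta'} .
\]
If \(\mu>m^2\), every positive \(C^2\) solution that tends to zero at infinity
belongs to \(H^1\).
\end{lemma}

\begin{proof}
Since \(p\) is subcritical, local elliptic estimates show that \(u\) is smooth
and tends to zero. The Harnack and Schauder estimates give the derivative
bound. We have \(u^p\in L^2\), so \(u=\mathcal K*u^p\), and the lower bound
follows.

Let \(m/2<\beta'<\beta\). Then \(R^{-2\beta'}\in H^1\) and
\[
 (-\Delta-m^2+\mu)R^{-2\beta'}\geq4\bigl(\beta'(m-\beta')-\Lambda\bigr)R^{-2\beta'},
 \qquad\beta'(m-\beta')>\Lambda .
\]
Outside a large ball, \(R^{-2\beta'}\) is therefore a supersolution for
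\(-\Delta-m^2+\mu-u^{p-1}\), and this operator is coercive there. Testing with
\((u-CR^{-2\beta'})_+\) gives the upper bound. If \(\mu>m^2\), the zeroth-order
coefficient is positive near infinity. The classical maximum principle then
gives the same bound assuming only \(u\to0\), and \(u\in H^1\) follows.
\end{proof}

\begin{proposition}[Integrability of the vector field]\label{prop:flux}
Assume that
\begin{equation}\label{eq:gap}
 1-\frac{2\beta}N<\min\Bigl\{\frac12,\frac{\sqrt\mu}4\Bigr\}.
\end{equation}
Let \(U\) be a profile and let \(u\) be a solution of \eqref{eq:main} with
values in \(U(I)\). Then \(Z\in L^1(\CH^m)\).
\end{proposition}

\begin{proof}
Choose \(\frac12<\vartheta<\vartheta'<\min\{1,2\beta/N\}\) with
\(4(1-\vartheta)<\sqrt\mu\). By Lemma~\ref{lem:decay} and \eqref{eq:tail},
\begin{equation}\label{eq:sizes}
 u^p\leq CR^{-2\beta-2\vartheta'},\qquad h\leq CR^2,\qquad s+V\leq CR^{-2\vartheta}.
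\end{equation}

\emph{Step 1: The leading term.}
Put
\[
 v(x)=C_0\int R(x,y)^{-2\beta}u(y)^p\,dy,\qquad\tilde\phi=-\beta^{-1}\log v .
\]
Then \(v\geq C^{-1}R^{-2\beta}\) and \(|\nabla v|+|\nabla^2v|\leq Cv\). By
\eqref{eq:green}, \(\mathcal K-C_0R^{-2\beta}\) is a sum of two radial kernels.
The first is integrable with compact support. The second is smooth, and is
\(O(R^{-2\beta-2})\) together with two derivatives.

Convolution with the first kernel commutes with isometries, so derivatives may
be placed on \(u^p\). For the second we use \eqref{eq:conv} with
\(\alpha=2\beta+2\vartheta'\). Thus \(u-v\) and its first two derivatives are
\(O(R^{-2\beta-2\vartheta})\). Since \(d\phi=-\sigma^{-1}d\log u\), the
estimates \eqref{eq:tail} and \eqref{eq:sizes} give
\begin{equation}\label{eq:close}
 |\nabla(\phi-\tilde\phi)|+|\nabla^2(\phi-\tilde\phi)|\leq CR^{-2\vartheta}.
\end{equation}

\emph{Step 2: Covariances.}
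Fix \(x\). Let \(\mathbb E\) be the expectation in \(y\) for the probability
measure proportional to \(R(x,y)^{-2\beta}u(y)^p\,dy\), and put
\(\xi^y=\partial\phi^y(x)\). Quantities formed from \(\tilde\phi\) carry a
tilde. By \eqref{eq:model}, \(\tilde\xi=\mathbb E\xi^y\) and
\[
 \tilde E_{i\bar j}=-\beta\,\mathbb E\bigl[(\xi^y-\tilde\xi)_i\overline{(\xi^y-\tilde\xi)_j}\bigr],\qquad
 \tilde D_{ij}=-(\beta+1)\,\mathbb E\bigl[(\xi^y-\tilde\xi)_i(\xi^y-\tilde\xi)_j\bigr].
\]
Since \(|\xi^y|<1\), both tensors are bounded by \(C(1-|\tilde\xi|^2)\).
Moreover,
\[
 |1-(\xi^y,\xi^{y'})|=\frac{R(y,y')}{R(x,y)R(x,y')},\qquad
 |1-(\xi^y,\nu)|=\frac{\sqrt{k(y)}}{R(x,y)\sqrt{k(x)}} .
\]
For the first formula move \(x\) to the origin, where \(\xi^y=-\bar y\). The
second is a limit of the first. Let \(\Theta=\mathbb E[R(y)/R(x,y)]\). Using
\(R(y,y')\leq2R(y)R(y')\) and taking expectations, we get
\[
 1-|\tilde\xi|^2\leq2\Theta^2,\qquad\sqrt k\,|\tilde\zeta|\leq2\Theta .
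\]
By \eqref{eq:conv} with \(\alpha=2\beta+2\vartheta'-1\), we have
\(\Theta\leq CR^{1-2\vartheta}\).

\emph{Step 3: Conclusion.}
Together with \eqref{eq:sizes} and \eqref{eq:close}, these bounds give
\[
 h\bigl(|D|+|E|+|Q|\bigr)+k|\chi|\leq CR^{4(1-\vartheta)} .
\]
The fields \(\xi\) and \(\eta\) are bounded, and \(a,b,c,K=O(u^2)\). Hence
\(|Z|\leq Cu^2R^{8(1-\vartheta)}\). This is integrable by
Lemma~\ref{lem:decay}, because \(4\beta-8(1-\vartheta)>2m\).
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Assume \eqref{eq:gap}, and let \(U\) be an admissible profile on \(I\). Every
solution of \eqref{eq:main} with values in \(U(I)\) equals \(U(\phi^y)\) for
some \(y\in\CH^m\).
\end{theorem}

\begin{proof}
Let \(f_j\) be cutoff functions equal to one on \(B_j(o)\), supported in
\(B_{j+1}(o)\), with uniformly bounded gradients. By
Propositions~\ref{prop:positive} and~\ref{prop:flux},
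\[
 \frac19\int f_j\,khA\cM\leq-\int\langle Z,\partial f_j\rangle\longrightarrow0 .
\]
Since \(A>0\), we have \(\cM=0\). Thus \(D=0\), \(\Eo=0\) and \(Q=0\). Then
\(\ee=\gamma Q=0\), so \(E=0\).

Let \(y\) be a maximum point of \(u\). There \(\xi=0\), and \(Q=0\) gives
\(\phi(y)=0\). Along each geodesic from \(y\), the equations \(D=E=0\) form a
first-order system for \(\xi\). By \eqref{eq:model}, \(\partial\phi^y\) solves
the same system with the same initial value. Hence \(\phi=\phi^y\).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Here \(2\beta\geq N\), so \eqref{eq:gap} holds. The profile of
Theorem~\ref{thm:profile} provides a radial, strictly decreasing solution. It
takes every positive value, and it is admissible by
Proposition~\ref{prop:adm}. Theorem~\ref{thm:rigidity} therefore applies to
every solution.
\end{proof}

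\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let \(\mu_0=(N-m)^2>0\) and \(U_0=N^Ne^{-Nt/2}\). We consider
\(\mu\uparrow\mu_0\). Condition \eqref{eq:gap} holds for \(\mu\) near
\(\mu_0\).

\emph{Step 1: A uniform bound.}
All solutions of \eqref{eq:main} with \(\mu\in[\mu_0/2,\mu_0]\) are bounded by
one constant \(M_0\). Otherwise, rescaling at maximum points would produce a
positive solution of \(-\Delta u=u^p\) on \(\R^{2m}\), contrary to \cite{GS}.
Fix \(t_1<0\) with \(U_0(t_1)>M_0\). By Theorem~\ref{thm:rigidity}, it suffices
to find admissible profiles on \([t_1,\infty)\) with \(U(t_1)>M_0\).

\emph{Step 2: Nearby profiles.}
Radial functions satisfy \(|u(r)|\leq Ce^{-mr}\|u\|_{H^1}\) for \(r\geq1\). The
radial subspace of \(H^1\) therefore embeds compactly in \(L^{p+1}\).
Minimization in this subspace gives radial solutions \(U_\mu(\phi^o)\) of
\eqref{eq:main}, bounded in \(H^1\) and bounded away from zero in \(L^{p+1}\).
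Every weak limit as \(\mu\to\mu_0\) is a positive radial solution, and so it
equals \(U_0(\phi^o)\) by part (i). Local estimates give
\(U_\mu(0)\to U_0(0)\). By continuous dependence, \(U_\mu\) exists on
\([t_1,\infty)\) and converges to \(U_0\) in \(C^2_{\rm loc}\).

Since \(U_\mu(\phi^o)\in L^2\) and \(m-\beta<m/2\), we have \(\sigma\to\beta\)
as \(t\to\infty\). The radial estimate shows that \(V\) decays exponentially,
uniformly in \(\mu\). By \eqref{eq:ric1} there is a number \(t_2\),
independent of \(\mu\) near \(\mu_0\), such that \(\sigma'\) has the sign of
\(\sigma-\beta\) whenever \(t\geq t_2\) and \(|\sigma-\beta|=\sqrt{\mu_0}/4\).
Hence \(|\sigma-\beta|<\sqrt{\mu_0}/4\) on \([t_2,\infty)\). So \(U_\mu\) is a
profile, and \eqref{eq:tail} holds with uniform constants. In particular
\(|\gamma-\beta|\leq Cs^{3/4}\) on \([t_2,\infty)\). Together with the local
convergence, this gives
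\[
 \sup_{t\geq t_1}s^{-1/2}|\gamma-\beta|\longrightarrow0\qquad(\mu\to\mu_0).
\]

\emph{Step 3: Admissibility.}
It follows that \(w(\tilde t)/w(t)=e^{-2\beta(\tilde t-t)}(1+o(1)e^{-t/2})\),
uniformly for \(\tilde t\geq t\geq t_1\). Each of the ratios
\[
 \frac{(2\beta+1)a}w,\qquad\frac{(2\beta-1)b}w,\qquad\frac{(2\beta+1)c}w
\]
is therefore \(1+o(1)\sqrt s\). Hence, uniformly on \([t_1,\infty)\),
\[
 \varsigma=o(1)\sqrt s,\qquad\delta\to\frac{N-m}{2m}>0,\qquad
 \frac ba\to\frac{N+1}{N-1},\qquad\frac K{a\delta}\to\frac{N+1}{N-1}.
\]
Since \(1<\frac{N+1}{N-1}<\frac{m+1}{m-1}\), the inequalities \eqref{eq:adm}
hold for \(\mu\) near \(\mu_0\). This proves (ii). The last assertion of the
theorem is contained in Lemma~\ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geller}]
Let \(m=n+1\) and \(\mu=(\ell-1)^2=(N-m)^2>0\). For every real \(\ell>1\),
\cite[Proposition~7.1]{Li} gives
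\[
 \mathcal G_\ell(\rho^{-N/2}u)=\rho^{-N/2-1}(-\Delta-m^2+\mu)u\qquad(u\in C_c^\infty).
\]
The volume element is \(\frac14\rho^{-n-2}\,dz\,dt\,d\rho\). So the energy of
\(\rho^{-N/2}u\) is \(4\int(|\nabla u|^2-m^2u^2+\mu u^2)\), which is comparable
to \(\|u\|_{H^1}^2\). Hence \(u\mapsto\rho^{-N/2}u\) is an isomorphism of
\(H^1\) onto \(\dot S^1_\ell\), and it matches the weak solutions of the two
equations.

By the strong maximum principle, \(u=\rho^{N/2}v\) solves \eqref{eq:main}.
Theorem~\ref{thm:main} gives \(u=N^N\cosh^{-N}d(\cdot,y)\) for some
\(y=(z_0,t_0,\rho_0)\). The assertion now follows from the distance formula
\[
 \cosh^2d(\cdot,y)=\frac{(\rho+\rho_0+|z-z_0|^2)^2+(t-t_0+2\Im\langle z,z_0\rangle)^2}{4\rho\rho_0}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PS}]
In \eqref{eq:dictionary}, \(\ell\geq2\) is an integer and
\(0<\lambda<(\ell-1)^2\). For these parameters we use the following facts from
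\cite[Theorems~1.6 and~9.1]{Li}. The level of a Palais--Smale sequence is the
sum of the actions of finitely many nonzero critical points, each a weak limit
of isometric images of a subsequence. The least nonzero critical value is
attained by a positive solution. Every sign-changing critical point has at
least twice that action.

By Theorem~\ref{thm:main}, every nonzero critical point of one sign has action
exactly \(J_0\). So no sum of such actions lies in \((J_0,2J_0)\). For a
nonnegative sequence all the weak limits are nonnegative, and the level is a
multiple of \(J_0\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agueh} M.~Agueh, \emph{Sharp Gagliardo--Nirenberg inequalities and mass
transport theory}, J. Dynam. Differential Equations \textbf{18} (2006), 1069--1093.

\bibitem{ADG} L.~Almeida, L.~Damascelli, and Y.~Ge, \emph{A few symmetry results
for nonlinear elliptic PDE on noncompact manifolds}, Ann. Inst. H. Poincar\'e
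Anal. Non Lin\'eaire \textbf{19} (2002), 313--342.

\bibitem{CJMTU} J.~A. Carrillo, A.~J\"ungel, P.~A. Markowich, G.~Toscani, and
A.~Unterreiter, \emph{Entropy dissipation methods for degenerate parabolic
problems and generalized Sobolev inequalities}, Monatsh. Math. \textbf{133}
(2001), 1--82.

\bibitem{CM} H.~Chen and L.~Ma, \emph{Radial symmetry for the positive
K\"ahler--Einstein Dirichlet problem on the ball}, arXiv:2611.21007.

\bibitem{DWZ} J.~Deng, X.-J. Wang, and B.~Zhou, \emph{Moser--Trudinger
inequalities and the complex Monge--Amp\`ere mean field equation},
arXiv:2611.22876.

\bibitem{DEL} J.~Dolbeault, M.~J. Esteban, and M.~Loss, \emph{Rigidity versus
symmetry breaking via nonlinear flows on cylinders and Euclidean spaces},
Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{DSWZ} J.~Dou, L.~Sun, L.~Wang, and M.~Zhu, \emph{Divergent operator with
degeneracy and related sharp inequalities}, arXiv:1910.13924.

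\bibitem{GNN} B.~Gidas, W.-M. Ni, and L.~Nirenberg, \emph{Symmetry of positive
solutions of nonlinear elliptic equations in \(\R^n\)}, Adv. in Math. Suppl.
Stud. \textbf{7A}, Academic Press, 1981, 369--402.

\bibitem{GS} B.~Gidas and J.~Spruck, \emph{Global and local behavior of positive
solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34}
(1981), 525--598.

\bibitem{JL} D.~Jerison and J.~M. Lee, \emph{Extremals for the Sobolev inequality
on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc.
\textbf{1} (1988), 1--13.

\bibitem{Kalaj} D.~Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric
spaces of noncompact type}, arXiv:2607.20055.

\bibitem{Kwong} M.~K. Kwong, \emph{Uniqueness of positive solutions of
\(\Delta u-u+u^p=0\) in \(\R^n\)}, Arch. Rational Mech. Anal. \textbf{105}
(1989), 243--266.

\bibitem{Li} J.~Li, \emph{Critical Geller equations on complex hyperbolic space:
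sharp stability, ground-state symmetry, and global compactness},
arXiv:2608.07240.

\bibitem{LY} G.~Lu and Q.~Yang, \emph{Sharp Hardy--Sobolev--Maz'ya, Adams and
Hardy--Adams inequalities on the Siegel domains and complex hyperbolic spaces},
Adv. Math. \textbf{405} (2022), 108512.

\bibitem{MO} X.-N. Ma and Q.~Ou, \emph{A Liouville theorem for a class semilinear
elliptic equations on the Heisenberg group}, Adv. Math. \textbf{413} (2023),
108851.

\bibitem{MS} G.~Mancini and K.~Sandeep, \emph{On a semilinear elliptic equation
in \(\mathbb H^n\)}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008),
635--671.

\bibitem{McCann} R.~J. McCann, \emph{A convexity principle for interacting
gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{Obata} M.~Obata, \emph{The conjectures on conformal transformations of
Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

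\bibitem{Rudin} W.~Rudin, \emph{Function theory in the unit ball of \(\C^n\)},
Springer, New York, 1980.

\end{thebibliography}

\end{document}
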